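\documentclass[pof,amsmath,amssymb,preprint,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{bm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Onsager reciprocity and the exact range of calibration of multispecies Bhatnagar--Gross--Krook models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multispecies Bhatnagar--Gross--Krook model with velocity-dependent collision frequencies is shown to satisfy the Onsager relations, and the range of its transport coefficients is determined. The only restriction, apart from the positivity of entropy production, is that the viscosity be smaller than an explicit function of the other coefficients. Every set of coefficients obeying it can be matched exactly for two or three species. For more species, almost every such set can be matched exactly, and the rest to arbitrary accuracy. The reported violation of the Onsager relations by models with velocity-independent frequencies is traced to an omitted enthalpy flux.
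\end{abstract}
\maketitle

\section{Introduction\label{sec1}}

Bhatnagar, Gross and Krook (BGK) \cite{BGK54} replaced the Boltzmann collision integral with relaxation towards a Maxwellian, and Gross and Krook \cite{GK56} did the same for mixtures. Such a model has to be calibrated, i.e., adjusted so that its transport coefficients are those of a given gas, and many versions have been designed with this in mind (e.g., Refs. \cite{GSB89,AAP02,KPP17,HHM17}). Some fit the diffusion matrix and the viscosities while retaining the H theorem \cite{BPS12,BGT24}. A recent one fits the Prandtl number and the interspecies relaxation rates \cite{PTMM26}. Thermal diffusion can be included through polynomial corrections to the Maxwellians \cite{McCormack73,Kosuge09}, but these do not guarantee positivity.

Another option is to keep the Maxwellians and let the collision frequencies depend on the molecular velocity. For a pure gas, this is a known way of correcting the Prandtl number \cite{BP93,Struchtrup97,MS04}. The multispecies version is due to Haack, Hauck, Klingenberg, Pirner and Warnecke \cite{HHKPW21}, who proved that it is well defined and obeys the conservation laws and the H theorem.

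Benilov \cite{Benilov24} asked whether multispecies BGK models comply with the Onsager reciprocal relations. He concluded that the usual binary models with velocity-independent frequencies do not, and hence cannot be calibrated. This conclusion has since been quoted in Ref. \cite{JPT25}. He left the case of velocity-dependent frequencies open.

The present paper settles that case, for any number of species, and determines how far the calibration can go. The model of Ref. \cite{HHKPW21} always satisfies the Onsager relations. Its diffusivities, Soret--Dufour coefficients and thermal conductivity can be prescribed arbitrarily, subject to positive entropy production. Once they are prescribed, however, the viscosity must lie below a certain threshold, and it can take any positive value below it. (For four or more species, exact matching is proved outside a set of measure zero.) The threshold is high enough for a broad class of binary mixtures, yet there are gases governed by the Boltzmann equation which exceed it. It also turns out that the models examined in Ref. \cite{Benilov24} do satisfy the Onsager relations, although they lack thermal diffusion.

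The model is formulated in Sec. \ref{sec2}, and its fluxes are calculated in Sec. \ref{sec3}. The range of calibration is found in Sec. \ref{sec4}, and the scope of the results is discussed in Sec. \ref{sec5}.

\section{Formulation: the BGK model with velocity-dependent frequencies\label{sec2}}

Consider $N\geq2$ monatomic species with molecular masses $m_i$ and distribution functions $f_i(t,\mathbf r,\mathbf v)$. Let $n_i>0$ be their number densities, $\mathbf V$ the mass-averaged velocity, and $T$ the temperature of the mixture in energy units. Put $\rho_i=m_in_i$ and $p_i=n_iT$, and denote the sums over the species by $n$, $\rho$ and $p$.

The model of Ref. \cite{HHKPW21} is
\begin{equation}
\frac{\partial f_i}{\partial t}+\mathbf v\cdot\nabla f_i=\sum_{j=1}^N\nu_{ij}\left(M_{ij}-f_i\right),\label{model}
\end{equation}
where
\begin{equation}
M_{ij}=n_{ij}\left(\frac{m_i}{2\pi T_{ij}}\right)^{3/2}\exp\left(-\frac{m_i|\mathbf v-\mathbf V_{ij}|^2}{2T_{ij}}\right),\qquad\mathbf V_{ij}=\mathbf V_{ji},\quad T_{ij}=T_{ji}.
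\end{equation}
The parameters of the Maxwellians are fixed by the conservation of mass, momentum and energy in each type of collision,
\begin{gather}
\int\nu_{ij}(M_{ij}-f_i)\,\mathrm d^3\mathbf v=0,\label{mass}\\
\int\binom{\mathbf v}{|\mathbf v|^2}\left[m_i\nu_{ij}(M_{ij}-f_i)+m_j\nu_{ji}(M_{ji}-f_j)\right]\mathrm d^3\mathbf v=0.\label{momentum}
\end{gather}
The frequencies $\nu_{ij}$ may depend on the densities, the temperature, and the reduced energy of the molecule,
\[
\xi=\frac{m_i|\mathbf c|^2}{2T},\qquad\mathbf c=\mathbf v-\mathbf V.
\]
They are assumed to be positive, with all Maxwellian moments of $\nu_{ij}$ and $1/\nu_{ij}$ finite. The total frequency of the $i$-th species is $\nu_i=\sum_j\nu_{ij}$.

It is proved in Ref. \cite{HHKPW21} that Eqs. (\ref{mass})--(\ref{momentum}) determine the $M_{ij}$ uniquely and that the H theorem holds. The integrability condition needed there is met, in particular, by frequencies lying between two positive constants. The frequencies constructed in Sec. \ref{sec4} are of this kind.

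\section{Transport fluxes\label{sec3}}

\subsection{The standard hydrodynamics\label{sec3.1}}

Diffusion and heat transfer are driven by the forces
\[
\mathbf F_i=\frac{\rho_i}{\rho}\nabla p-\nabla p_i,\qquad\mathbf X=-\nabla T,\qquad\sum_i\mathbf F_i=0.
\]
The corresponding fluxes are the diffusion velocities $\mathbf U_i$, which satisfy $\sum_i\rho_i\mathbf U_i=0$, and the \emph{reduced} heat flux $\mathbf q$. The latter differs from the full heat flux $\mathbf Q$ by the enthalpy which the diffusing species carry with them \cite{FK72,dGM62},
\begin{equation}
\mathbf Q=\sum_i\int\frac{m_i|\mathbf c|^2}{2}\mathbf c f_i\,\mathrm d^3\mathbf v=\mathbf q+\frac52\sum_ip_i\mathbf U_i.\label{Q}
\end{equation}
By isotropy, it suffices to consider forces directed along the $z$ axis, and so the vector notation will be dropped.

The entropy production due to these fluxes is $\Lambda/T$, where
\begin{equation}
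\Lambda(F,X)=\sum_iF_iU_i+\frac{Xq}{T}
\end{equation}
is a quadratic form on the $N$-dimensional space of forces. The Onsager relations state that, for any two sets of forces and the fluxes they cause,
\begin{equation}
\sum_iF_iU_i'+\frac{Xq'}{T}=\sum_iF_i'U_i+\frac{X'q}{T}.\label{Onsager}
\end{equation}
If they hold, $\Lambda$ determines the fluxes. If $\Lambda$ is also positive definite, one can complete the square in $X$ and write the fluxes in the Stefan--Maxwell form,
\begin{equation}
F_i+n_i\alpha_iX=\sum_{j\neq i}K_{ij}(U_i-U_j),\qquad q=\lambda X+\sum_ip_i\alpha_iU_i,\label{SM}
\end{equation}
with $K_{ij}=K_{ji}$ and $\sum_in_i\alpha_i=0$. Here $K_{ij}$ are the friction coefficients, $\lambda$ is the thermal conductivity, and the $\alpha_i$ describe both the Soret and Dufour effects. In these terms,
\begin{equation}
\Lambda(F,X)=\max_U\Big[2\sum_i(F_i+n_i\alpha_iX)U_i-K(U)\Big]+\frac{\lambda X^2}{T},\label{Legendre}
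\end{equation}
where
\[
K(U)=\sum_{i<j}K_{ij}(U_i-U_j)^2.
\]

The remaining transport coefficient is the shear viscosity $\mu$. A set $(K_{ij},\alpha_i,\lambda,\mu)$ will be called \emph{admissible} if $\lambda>0$, $\mu>0$, and $K(U)>0$ unless all the $U_i$ are equal. Admissible sets are in smooth one-to-one correspondence with the pairs $(\mu,\Lambda)$ where $\mu>0$ and $\Lambda$ is positive definite.

\subsection{The multispecies BGK model\label{sec3.2}}

The transport coefficients are defined, as usual, by the first order of the Chapman--Enskog expansion. Let $M_i$ be the Maxwellian with parameters $n_i$, $\mathbf V$, $T$, and put $f_i=M_i(1+\phi_i)$ and $M_{ij}=M_i(1+\chi_{ij})$. To first order, $\chi_{ij}$ is the sum of an isotropic function of $\mathbf c$ and $m_i\mathbf c\cdot\mathbf W_{ij}/T$, where $\mathbf W_{ij}=\mathbf V_{ij}-\mathbf V$. Eliminating the time derivatives from Eq. (\ref{model}) by means of the Euler equations, one obtains
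\begin{equation}
\sum_j\nu_{ij}(\phi_i-\chi_{ij})=\frac{\mathbf c}{T}\cdot\left[\frac{\mathbf F_i}{n_i}+\left(\xi-\frac52\right)\mathbf X\right]-\frac{m_i}{T}\left(\mathbf c\otimes\mathbf c-\frac{|\mathbf c|^2}{3}\mathbf I\right):\nabla\mathbf V.\label{CE}
\end{equation}
The scalar, vector and tensor parts of this problem decouple. The scalar part is unforced, so there is no bulk viscosity.

Introduce the average
\[
\langle h\rangle=\frac{4}{3\sqrt\pi}\int_0^\infty h(\xi)\,\xi^{3/2}\mathrm e^{-\xi}\,\mathrm d\xi,
\]
for which $\int m_ic_z^2hM_i\,\mathrm d^3\mathbf v=p_i\langle h\rangle$ and
\[
\langle1\rangle=1,\qquad\langle\xi\rangle=\langle(\xi-5/2)^2\rangle=5/2.
\]
Since $\chi_{ij}$ has no tensor part, the tensor part of $\phi_i$ is the last term of Eq. (\ref{CE}) divided by $\nu_i$. It yields
\begin{equation}
\mu=\sum_i\frac{m_i^2}{15T}\int\frac{|\mathbf c|^4}{\nu_i}M_i\,\mathrm d^3\mathbf v=\frac25\sum_ip_i\left\langle\frac{\xi}{\nu_i}\right\rangle.\label{mu}
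\end{equation}

The vector part has the form $\phi_i=m_ic_zu_i(\xi)/T$, so that
\[
U_i=\langle u_i\rangle,\qquad q=\sum_ip_i\langle(\xi-5/2)u_i\rangle.
\]
Eqs. (\ref{CE}) and (\ref{momentum}) become
\begin{gather}
\rho_i\sum_j\nu_{ij}(u_i-W_{ij})=s_i,\qquad s_i(\xi)=F_i+n_i\left(\xi-\frac52\right)X,\label{u}\\
\rho_i\langle\nu_{ij}(u_i-W_{ij})\rangle+\rho_j\langle\nu_{ji}(u_j-W_{ij})\rangle=0,\qquad W_{ij}=W_{ji}.\label{W}
\end{gather}
Let $(u',W')$ be the solution for another set of forces. Multiply Eq. (\ref{u}) by $u_i'$, average it, and sum over $i$. According to Eq. (\ref{W}), $\sum_{i,j}\rho_i\langle\nu_{ij}(u_i-W_{ij})\rangle W_{ij}'=0$, and so
\begin{equation}
\sum_iF_iU_i'+\frac{Xq'}{T}=\sum_{i,j}\rho_i\left\langle\nu_{ij}(u_i-W_{ij})(u_i'-W_{ij}')\right\rangle.
\end{equation}
The right-hand side is symmetric. Thus, \emph{the Onsager relations (\ref{Onsager}) hold for any choice of the frequencies}.

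To calculate $\Lambda$, observe that Eqs. (\ref{u})--(\ref{W}) are the stationarity conditions for the concave problem
\[
\Lambda=\max_{u,W}\Big[2\sum_i\langle s_iu_i\rangle-\sum_{i,j}\rho_i\langle\nu_{ij}(u_i-W_{ij})^2\rangle\Big].
\]
The maximum over $u_i$ is reached at $u_i=(s_i/\rho_i+\sum_j\nu_{ij}W_{ij})/\nu_i$. Substituting this expression, one finds
\begin{gather}
\Lambda=\Lambda_0+\Lambda_1,\qquad\Lambda_0=\sum_i\frac1{\rho_i}\left\langle\frac{s_i^2}{\nu_i}\right\rangle,\label{split}\\
\Lambda_1=\max_W\Big[2\sum_{i,j}\left\langle\frac{\nu_{ij}s_i}{\nu_i}\right\rangle W_{ij}-\sum_i\sum_{j<l}\rho_i\left\langle\frac{\nu_{ij}\nu_{il}}{\nu_i}\right\rangle(W_{ij}-W_{il})^2\Big].\label{network}
\end{gather}

Expression (\ref{network}) is the power dissipated in a network of resistors (e.g., Ref. \cite{DS84}). The nodes are the unordered pairs $\{i,j\}$, including those with $i=j$, and the $W_{ij}$ are their potentials. Species $i$ feeds the current $\langle\nu_{ij}s_i/\nu_i\rangle$ into the node $\{i,j\}$, and the sum of all the currents is $\sum_iF_i=0$. Two nodes $\{i,j\}$ and $\{i,l\}$ which share a species will be called adjacent. They are linked by the conductance $\rho_i\langle\nu_{ij}\nu_{il}/\nu_i\rangle$.

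The network is connected, so the maximum exists. The maximizer is unique up to a constant, which is fixed by $\sum_i\rho_iU_i=0$. The trial choice $W=0$ shows that $\Lambda_1\geq0$. Since $\Lambda_0$ is positive definite, the coefficients of the model are admissible.

\subsection{Velocity-independent frequencies\label{sec3.3}}

In the models examined in Ref. \cite{Benilov24}, the $\nu_{ij}$ do not depend on $\mathbf v$, and $M_{ij}$ has density $n_i$ and velocity $\mathbf V_i+\beta_{ij}(\mathbf V_j-\mathbf V_i)$, where $\mathbf V_i$ is the velocity of the $i$-th species. The temperatures of the Maxwellians affect only the scalar part of Eq. (\ref{CE}). Hence Eq. (\ref{u}) still holds, with $W_{ij}=U_i+\beta_{ij}(U_j-U_i)$. Averaging it with the weights $1$ and $\xi-5/2$, one obtains
\begin{equation}
F_i=\sum_{j\neq i}\rho_i\nu_{ij}\beta_{ij}(U_i-U_j),\qquad q=\frac52\sum_i\frac{p_i}{m_i\nu_i}X.\label{const}
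\end{equation}
Conservation of momentum in the $i$--$j$ collisions means that $\rho_i\nu_{ij}\beta_{ij}$ is symmetric. Therefore, (\ref{const}) is a particular case of (\ref{SM}), with $\alpha_i=0$. The Soret and Dufour effects are \emph{both} absent, and the Onsager relations hold.

Equivalent expressions for the fluxes can be found in Refs. \cite{Benilov24,JPT25}; only their interpretation is at issue. For a binary mixture, Eqs. (\ref{Q}) and (\ref{const}) give
\[
Q=\lambda X+\frac{5T(m_2-m_1)}{2m_1m_2}\,\rho_1U_1,
\]
which agrees, up to normalization, with the heat flux of Ref. \cite{Benilov24}. The second term was treated there as a Dufour effect with no Soret counterpart. It is, however, the enthalpy flux in Eq. (\ref{Q}), which is missing from the reference formula used in that paper. The same comparison would rule out the Boltzmann equation for Maxwell molecules, which also has $\alpha_i=0$.

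\section{The range of calibration\label{sec4}}

\subsection{The viscosity threshold\label{sec4.1}}

Fix the masses, the densities and the temperature, and consider an admissible set of coefficients. Let $\Theta$ be the set of vectors $\theta$ with positive components such that
\begin{equation}
K(U)\leq\sum_i\frac{\rho_iU_i^2}{\theta_i}\quad\text{for all }U.\label{Theta}
\end{equation}
This set is nonempty, and it is bounded, as can be seen by taking $U$ with a single nonzero component. Define
\begin{equation}
\mu_*=\sup_{\theta\in\Theta}G(\theta),\qquad G(\theta)=\sum_ip_i\left(1+\frac{2\alpha_i}{5}\right)\theta_i+\frac25\sqrt{\lambda T\Big[\sum_i\rho_i\theta_i-K(\theta)\Big]}.\label{mustar}
\end{equation}
The radicand is nonnegative, by (\ref{Theta}) with $U=\theta$. Note that $\mu_*$ is finite and depends on $K_{ij}$, $\alpha_i$ and $\lambda$, but not on $\mu$.

\begin{theorem}
(a) For any frequencies, model (\ref{model})--(\ref{momentum}) satisfies the Onsager relations, its transport coefficients are admissible, and
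\begin{equation}
\mu<\mu_*.\label{bound}
\end{equation}

(b) If $N=2$ or $N=3$, every admissible set obeying (\ref{bound}) is the set of transport coefficients of the model for some frequencies $\nu_{ij}(\xi)$. These can be chosen smooth and lying between two positive constants.

(c) If $N\geq4$, statement (b) holds except, possibly, on a set of Lebesgue measure zero. The exceptional sets of coefficients can be matched to arbitrary accuracy.
\end{theorem}

Both directions of the proof use the following observation.

\begin{lemma}\label{lem1}
For $\theta_i>0$ and real $y_i$, the inequality
\begin{equation}
\sum_i\frac{\theta_i}{\rho_i}(F_i+n_iy_iX)^2\leq\Lambda(F,X)\label{primal}
\end{equation}
holds for all forces if and only if, for all $U$,
\begin{equation}
K(U)+\frac T\lambda\Big[\sum_in_i(y_i-\alpha_i)U_i\Big]^2\leq\sum_i\frac{\rho_iU_i^2}{\theta_i}.\label{dual}
\end{equation}
\end{lemma}

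\begin{proof}
The left-hand side of (\ref{primal}) is the maximum over $U$ of $2\sum_i(F_i+n_iy_iX)U_i-\sum_i\rho_iU_i^2/\theta_i$. Thus, (\ref{primal}) holds if and only if, for every $U$,
\[
\max_{F,X}\Big[2\sum_i(F_i+n_iy_iX)U_i-\Lambda(F,X)\Big]\leq\sum_i\frac{\rho_iU_i^2}{\theta_i}.
\]
Take $F_i+n_i\alpha_iX$ and $X$ as independent variables and use (\ref{Legendre}). The maximum splits into two, which are the two terms on the left-hand side of (\ref{dual}).
\end{proof}

With $y_i=\alpha_i$, the lemma shows that $\Theta$ is defined by inequalities linear in $\theta$. Since $G$ is concave, (\ref{mustar}) is a convex optimization problem in $N$ variables.

\subsection{The threshold cannot be reached\label{sec4.2}}

Only inequality (\ref{bound}) remains to be proved in part (a). Given the frequencies, put
\[
\theta_i=\left\langle\frac1{\nu_i}\right\rangle,\qquad y_i=\frac1{\theta_i}\left\langle\frac{\xi-5/2}{\nu_i}\right\rangle.
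\]
Then Eqs. (\ref{mu}) and (\ref{split}) read
\begin{gather}
\mu=\sum_ip_i\left(1+\frac{2y_i}{5}\right)\theta_i,\label{mu2}\\
\Lambda_0=\sum_i\frac{\theta_i}{\rho_i}(F_i+n_iy_iX)^2+X^2\sum_i\frac{n_i^2}{\rho_i}\left\langle\frac{(\xi-5/2-y_i)^2}{\nu_i}\right\rangle.\nonumber
\end{gather}
The last coefficient is positive and $\Lambda\geq\Lambda_0$. Hence (\ref{primal}) holds even when $\lambda$ is replaced with a slightly smaller $\lambda'>0$, and so does (\ref{dual}). This implies that $\theta\in\Theta$. Setting $U=\theta$ in (\ref{dual}) and using (\ref{mu2}), one obtains
\[
\mu\leq\sum_ip_i\left(1+\frac{2\alpha_i}{5}\right)\theta_i+\frac25\sqrt{\lambda'T\Big[\sum_i\rho_i\theta_i-K(\theta)\Big]}.
\]
If the radicand is positive, then $\mu<G(\theta)\leq\mu_*$. If it vanishes, then $\mu\leq G(\theta)$, whereas $(1-\delta)\theta\in\Theta$ and
\[
G((1-\delta)\theta)=(1-\delta)G(\theta)+\frac25\sqrt{\lambda T\delta(1-\delta)\sum_i\rho_i\theta_i}>G(\theta)
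\]
for small $\delta>0$. In either case, $\mu<\mu_*$.

\subsection{Calibration below the threshold\label{sec4.3}}

Let an admissible set with $\mu<\mu_*$ be given. The total frequencies $\nu_i$ will be chosen to produce the viscosity. The way they are divided among the $\nu_{ij}$ will then be chosen so that the network supplies the missing part of $\Lambda$. For functions $\tau_i(\xi)$, denote by $\mu[\tau]$ and $\Lambda_0[\tau]$ the expressions in (\ref{mu}) and (\ref{split}) with $1/\nu_i=\tau_i$. Both are linear in $\tau$.

\medskip\noindent\emph{Step 1: the total frequencies.} There exist smooth $\tau_i(\xi)$, lying between two positive constants, such that
\begin{equation}
\mu[\tau]=\mu,\qquad\Lambda-\Lambda_0[\tau]\ \text{is positive definite}.\label{tau}
\end{equation}
To see this, take $\theta\in\Theta$ with $G(\theta)>\mu$. Let $P(U,U')$ be the symmetric bilinear form such that $P(U,U)=\sum_i\rho_iU_i^2/\theta_i-K(U)$. It is positive semidefinite, and after a slight reduction of $\theta$ one can assume that $P(\theta,\theta)>0$. Define $y_i$ by requiring that, for all $U$,
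\[
\sum_in_i(y_i-\alpha_i)U_i=\sqrt{\frac\lambda T}\,\frac{P(\theta,U)}{\sqrt{P(\theta,\theta)}}.
\]
The Cauchy--Schwarz inequality gives (\ref{dual}), and hence (\ref{primal}). The sum in (\ref{mu2}) equals $G(\theta)$.

Now replace $\theta_i$ with zero whenever $y_i\leq-5/2$. This preserves (\ref{primal}) and does not reduce the sum in (\ref{mu2}). Next, multiply all the $\theta_i$ by a factor slightly smaller than unity, so that (\ref{primal}) becomes strict for nonzero forces and the sum still exceeds $\mu$.

Let $\tau_i$ be a small positive constant plus, if $\theta_i>0$, a narrow smooth peak of average $\theta_i$ located at $\xi=5/2+y_i$. Then $\Lambda_0[\tau]$ is close to the left-hand side of (\ref{primal}), and $\mu[\tau]>\mu$. Multiplying $\tau$ by $\mu/\mu[\tau]$ gives (\ref{tau}).

\medskip\noindent\emph{Step 2: a sum of squares.} Introduce the following linear functions of the forces:
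\[
g_0=\frac52nX,\qquad g_i=F_i-\frac52n_iX\quad(i=1,\dots,N).
\]
They span the $N$-dimensional space of all such functions, and the only relation between them is $g_0+g_1+\dots+g_N=0$. Note that $s_i=g_i+n_i\xi X$. Thus, slow molecules of species $i$ supply a current proportional to $g_i$, while fast molecules of any species supply one proportional to $g_0$.

\begin{lemma}\label{lem2}
Every positive definite quadratic form in the forces can be written as
\begin{equation}
\Psi_S(a)=\sum_{k=0}^{N-1}\ell_k^2,\qquad\ell_k=a_{k0}g_0+\sum_{j\in S_k}a_{kj}g_j,\label{squares}
\end{equation}
where $S_k$ is a set of $k$ species and all the coefficients $a$ are nonnegative.
\end{lemma}

\begin{proof}
The form induces an inner product on the linear functions, and it equals the sum of the squares of any orthonormal basis. Suppose that $\ell_0,\dots,\ell_{k-1}$ have been chosen, with $0\leq k\leq N-1$. Consider the vectors $(a_0,\dots,a_N)$ with nonnegative entries and unit sum, for which $\sum_ja_jg_j$ is orthogonal to the functions already chosen.

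These vectors form a polytope defined by $k+1$ linear equations. It contains the vector with equal entries, and so it has a vertex with $a_0>0$. A vertex has at most $k+1\leq N$ nonzero entries. In particular, its entries are not all equal, whence $\sum_ja_jg_j\neq0$. Normalize this function to obtain $\ell_k$, and pad $S_k$ with species having zero coefficients if necessary.
\end{proof}

The number of coefficients in (\ref{squares}) is $N(N+1)/2$, which is also the dimension of the space of quadratic forms. Call a positive definite form \emph{regular} if it has a representation (\ref{squares}) in which all the coefficients are positive and the Jacobian of $\Psi_S$ is nonsingular. There are finitely many choices of the sets $S_k$, and each $\Psi_S$ is a polynomial map. Its critical values have measure zero by Sard's theorem \cite{Milnor65}, and so do the images of the coordinate hyperplanes. Thus, almost every positive definite form is regular.

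In Steps 3--5, it is assumed that $\Lambda-\Lambda_0[\tau]$ is regular.

\medskip\noindent\emph{Step 3: division of the network into clusters.} Each square in (\ref{squares}) will be produced by its own group of nodes. The following lemma, proved in the Appendix, shows that there are just enough nodes for this.

\begin{lemma}\label{lem3}
Let $S_2,\dots,S_N$ be subsets of $\{1,\dots,N\}$, with $S_k$ having $k$ elements. The edges of the complete graph on $\{1,\dots,N\}$ can be partitioned into $N-1$ trees whose vertex sets are $S_2,\dots,S_N$.
\end{lemma}

Apply it to the sets of Lemma \ref{lem2}, with $S_N$ comprising all the species. For $2\leq k\leq N$, let cluster $k$ consist of the nodes $\{i,j\}$ which are the edges of the $k$-th tree. Let cluster 1 be the node $\{j,j\}$, where $S_1=\{j\}$, and let cluster 0 be any other node of the form $\{i,i\}$. Add the remaining nodes of this form to cluster $N$, which will be called the ground.

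Each cluster is connected through adjacent nodes, and cluster $k$ involves every species in $S_k$. Since the ground involves all the species, each of the other clusters has a node adjacent to it.

\medskip\noindent\emph{Step 4: the frequencies.} Let a factor $\gamma$ vary in a small closed interval around unity, and let $a$ vary in a small closed neighborhood of the positive vector found in Step 2. It will be shown that there are frequencies, depending on $(\gamma,a)$, whose pair $(\mu,\Lambda)$ is continuous in $(\gamma,a)$ and uniformly as close as desired to
\begin{equation}
\Phi_0(\gamma,a)=\big(\gamma\mu,\ \gamma\Lambda_0[\tau]+\Psi_S(a)\big).\label{Phi0}
\end{equation}
Below, the weight of an interval of $\xi$ means the average of its indicator function. Assigning an interval to the node $\{i,l\}$ on behalf of species $i$ means setting $\nu_{il}=1/(\gamma\tau_i)$ there, with the other frequencies of that species equal to zero. Take a large $L$ and a small $\varepsilon$.

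(i) For each coefficient $a_{kj}$ with $j\in S_k$, take an interval of weight $\varepsilon a_{kj}$ starting at a point of $(0,1/L)$. Assign it, on behalf of species $j$, to a node of cluster $k$.

For each coefficient $a_{k0}$, choose a species $i$ involved in cluster $k$ and a point $\xi_k\in(L,L+1)$. Take the interval of weight $5\varepsilon na_{k0}/(2n_i\xi_k)$ starting at $\xi_k$. Assign it, on behalf of species $i$, to a node of cluster $k$.

The starting points are fixed and distinct, so the intervals are disjoint for small $\varepsilon$. For every species, assign all remaining values of $\xi$ to a single ground node involving that species.

At this stage, $1/\nu_i=\gamma\tau_i$ everywhere and all the conductances vanish. Since $s_i=g_i+n_i\xi X$, the total current entering cluster $k<N$ is
\begin{equation}
\varepsilon\left[\ell_k+O(1/L)+o(1)\right],\label{current}
\end{equation}
where $o(1)$ refers to $\varepsilon\to0$ at fixed $L$.

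(ii) Any two adjacent nodes $\{i,j\}$ and $\{i,l\}$ can now be linked by any conductance $\sigma>0$. To do so, take a new interval of weight $\eta$, disjoint from all the previous ones. On it, reset
\[
\nu_{ij}=\nu_{il}=\frac{2\sigma}{\rho_i\eta},
\]
with the other frequencies of species $i$ equal to zero. This creates the conductance $\sigma$ and no other. The resulting changes in the currents, in $\mu$ and in $\Lambda_0$ tend to zero as $\eta\to0$.

In this way, link all adjacent nodes within each cluster by a large conductance $C$. Link each cluster $k<N$ to the ground by a single conductance $\varepsilon^2$. The network is now connected, and its conductances do not depend on $(\gamma,a)$.

Let $\eta\to0$ and then $C\to\infty$. The potential becomes uniform within each cluster, and (\ref{network}) tends to the sum of the squares of currents (\ref{current}), divided by $\varepsilon^2$. As $\varepsilon\to0$ and then $L\to\infty$, this sum tends to $\Psi_S(a)$.

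(iii) Finally, add a small positive constant to every $\nu_{ij}$ and smooth out the jumps. The frequencies are bounded and the $\nu_i$ are bounded away from zero, so all the averages in (\ref{mu}), (\ref{split}) and (\ref{network}) change arbitrarily little. The power dissipated in a connected network is continuous in its currents and conductances. Hence $\mu$ and $\Lambda$ also change arbitrarily little.

The parameters $(\gamma,a)$ range over a compact set. They enter only through the factor $\gamma$ and the endpoints of the intervals, which move continuously. Thus, the resulting map $\Phi(\gamma,a)=(\mu,\Lambda)$ is continuous, and all the above limits are uniform. Choosing $L$, $\varepsilon$, $C$, $\eta$ and the modification (iii), in this order, one can make $\Phi$ as close to $\Phi_0$ as desired.

\medskip\noindent\emph{Step 5: exact matching.} At $\gamma=1$ and the original $a$, map (\ref{Phi0}) equals the desired pair $z_0=(\mu,\Lambda)$, and its Jacobian is nonsingular. It therefore has a continuous inverse on a closed ball of some radius $r$ centered at $z_0$. Choose $\Phi$ with $|\Phi-\Phi_0|\leq r$. Then
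\[
z\mapsto z_0+z-\Phi\big(\Phi_0^{-1}(z)\big)
\]
maps this ball continuously into itself. By Brouwer's theorem \cite{Milnor65}, it has a fixed point, at which $\Phi=z_0$. The corresponding frequencies reproduce the given coefficients exactly.

\medskip\noindent\emph{Step 6: the regularity assumption.} For each $\hat\tau$ of the kind used in Step 1, normalized by $\mu[\hat\tau]=1$, consider the open set of pairs $(\mu,\Lambda)$ such that $\mu>0$ and $\Lambda-\mu\Lambda_0[\hat\tau]$ is positive definite. By Step 1, these sets cover the region $\mu<\mu_*$, and countably many of them suffice to do so. In each of them, $\Lambda-\mu\Lambda_0[\hat\tau]$ is regular for almost all $(\mu,\Lambda)$, by Step 2 and Fubini's theorem. The pairs which can be matched exactly are thus of full measure, and hence dense. This proves part (c).

For part (b), it is enough to show that the linear map $\tau\mapsto(\mu[\tau],\Lambda_0[\tau])$, on smooth bounded functions, is surjective when $N\leq3$. Indeed, small perturbations of $\tau$ which preserve $\mu[\tau]$ then move $\Lambda-\Lambda_0[\tau]$ over a whole neighborhood, and this neighborhood contains a regular form.

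A linear functional which annihilates the image of this map is given by a number $\zeta$ and a symmetric bilinear form $Z$ on the linear functions of the forces. They satisfy, for all $i$ and $\xi$,
\[
Z(g_i+n_i\xi X,\,g_i+n_i\xi X)+\frac25\zeta\rho_ip_i\xi=0.
\]
Therefore,
\[
Z(X,X)=0,\qquad Z(g_i,g_i)=0,\qquad Z(g_i,X)=-\zeta T\rho_i/5.
\]
Since $\sum_{i\geq1}g_i=-\frac52nX$, summation of the last equality over $i$ gives $\zeta=0$. The symmetric $N\times N$ matrix $Z(g_i,g_j)$ then has zero diagonal and zero row sums. For $N\leq3$, such a matrix vanishes. Hence $Z=0$, the map is surjective, and the proof of the theorem is complete.

\subsection{Binary mixtures\label{sec4.4}}

For $N=2$, the friction coefficient is related to the diffusivity $D$ by $K_{12}=pn_1n_2/(n^2D)$, and condition (\ref{Theta}) reduces to
\[
\frac{\theta_1}{\rho_1}+\frac{\theta_2}{\rho_2}\leq\frac1{K_{12}}.
\]
At the corners $(\rho_1/K_{12},0)$ and $(0,\rho_2/K_{12})$ of this triangle, the square root in (\ref{mustar}) vanishes, and $G$ equals, respectively,
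\[
\frac{n}{n_2}\rho_1D\left(1+\frac{2\alpha_1}{5}\right),\qquad\frac{n}{n_1}\rho_2D\left(1+\frac{2\alpha_2}{5}\right).
\]
Averaging these values with the weights $n_2/n$ and $n_1/n$ yields
\begin{equation}
\mu_*\geq\rho D+\frac25Dn_1\alpha_1(m_1-m_2).
\end{equation}
The last term is nonnegative if thermal diffusion drives the heavier species towards the cold side, as it usually does. Thus, \emph{every such mixture with Schmidt number $\mathrm{Sc}=\mu/(\rho D)<1$ can be matched exactly}, whatever its thermal conductivity and the strength of its Soret effect.

The threshold is nevertheless a real restriction. Let $m_1=m_2=m$, $n_1=n_2$ and $\alpha_i=0$. The supremum in (\ref{mustar}) is then reached at $\theta_1=\theta_2=\rho D/p$, so that $\mu_*=\rho D+\frac25\sqrt{m\lambda\rho D}$. In terms of the Prandtl number $\mathrm{Pr}=5\mu/(2m\lambda)$, calibration is possible if and only if
\begin{equation}
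\mathrm{Sc}<1+\sqrt{\frac{2\,\mathrm{Sc}}{5\,\mathrm{Pr}}}.\label{ScPr}
\end{equation}
For $\mathrm{Pr}=2/3$, this means $\mathrm{Sc}<(13+\sqrt{69})/10\approx2.13$.

Now consider the Boltzmann equation for two mechanically identical species, with a collision kernel $b(\vartheta)$ depending only on the deflection angle. The classical results for Maxwell molecules \cite{FK72} give $\alpha_i=0$, $\mathrm{Pr}=2/3$ and
\[
\mathrm{Sc}=\frac{2\int(1-\cos\vartheta)\,b\,\mathrm d\Omega}{3\int(1-\cos^2\vartheta)\,b\,\mathrm d\Omega}.
\]
If $b$ is supported on $\vartheta\geq3\pi/4$, then $\mathrm{Sc}\geq2/[3(1-1/\sqrt2)]>2.27$. No choice of the frequencies reproduces the transport coefficients of an equimolar mixture of this kind.

\section{Concluding remarks\label{sec5}}

The Onsager relations are thus no obstacle to calibrating the models considered here. With velocity-independent frequencies, the obstacle is the absence of thermal diffusion. Velocity-dependent frequencies remove it, and what remains is inequality (\ref{bound}).

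The proof of this inequality used only Eq. (\ref{mu}) and the fact that $\Lambda_1\geq0$. Adding more relaxation terms of the same type (several Maxwellians for each pair, or a common velocity and temperature for three or more species) merely adds nodes to the network. It cannot, therefore, raise the threshold. The bound does not cover ellipsoidal or polynomially corrected targets, nor Maxwellians whose velocities are fixed by a different rule.

Of the requirements proposed in Ref. \cite{Benilov24}, the calibrated models meet those of conservation, the H theorem, positivity and reciprocity. The requirement that arbitrary Prandtl and Schmidt numbers be representable cannot be met in this class, as (\ref{ScPr}) shows. Indifferentiability has not been imposed, and the bulk viscosity is zero because the species are monatomic.

Finally, three limitations should be noted. For $N\geq4$, it is not known whether the exceptional set in part (c) of the theorem is empty. The calibration is carried out at each thermodynamic state separately, and the smoothness of the frequencies as functions of $n_i$ and $T$ has not been examined. The frequencies constructed in Sec. \ref{sec4.3} also vary sharply with $\xi$: they establish what can be matched, and are not meant to approximate the true collision rates.

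\appendix
\section{Proof of Lemma \ref{lem3}}

The matroid partition theorem of Edmonds and Fulkerson \cite{EF65} concerns several matroids on one finite set, with rank functions $r_k$. It states that the set can be partitioned into parts, the $k$-th of which is independent in the $k$-th matroid, if and only if $|A|\leq\sum_kr_k(A)$ for every subset $A$.

Apply it to the edges of the complete graph, with the independent sets of the $k$-th matroid being the forests whose vertices lie in $S_k$. Such a forest has at most $k-1$ edges, and $\sum_{k=2}^N(k-1)$ is the total number of edges. Hence, in any partition of this kind, every forest is a tree spanning its $S_k$.

For a set of edges $A$, let $c_k$ be the number of components of the graph which it induces on $S_k$, so that $r_k(A)=k-c_k$. Let $B$ be the graph formed by the edges not in $A$, and $|B|$ its number of edges. The condition to be verified is
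\begin{equation}
|B|\geq\sum_{k=2}^N(c_k-1).\label{A1}
\end{equation}
For $h\geq1$, let $b_h(B)$ be the largest number of vertices in a complete $(h+1)$-partite subgraph of $B$, not necessarily induced, with nonempty parts. If there is no such subgraph, put $b_h=h$.

Whenever $c_k\geq h+1$, the graph $B$ contains such a subgraph on $S_k$, and so $h+1\leq k\leq b_h$. This can occur for at most $b_h-h$ values of $k$. Thus, (\ref{A1}) follows from
\begin{equation}
|B|\geq\sum_{h\geq1}\left[b_h(B)-h\right].\label{A2}
\end{equation}

Inequality (\ref{A2}) is trivial for a graph without edges, and will be proved by induction on $|B|$. Take an edge $uv$ in a complete bipartite subgraph with $b_1$ vertices. Form $B'$ by deleting the vertex $u$, together with every edge $vw$ such that $w$ is not adjacent to $u$. (This is the Kelmans transformation \cite{Kelmans81} followed by the removal of a vertex.) The number of deleted edges equals the number of vertices, other than $u$, which are adjacent to $u$ or $v$. Therefore,
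\begin{equation}
|B|\geq|B'|+b_1(B)-1.\label{A3}
\end{equation}
Furthermore,
\begin{equation}
b_h(B')\geq b_{h+1}(B)-1.\label{A4}
\end{equation}
This is obvious if $B$ has no complete $(h+2)$-partite subgraph. Otherwise, take a largest one.

If it does not contain both $u$ and $v$, remove whichever of them it contains, or any one vertex if it contains neither. All the remaining edges belong to $B'$. If it contains both, remove $u$ and merge the parts which contained $u$ and $v$. The edges from $v$ to the other parts belong to $B'$, because their other endpoints are adjacent to $u$.

In either case, one vertex is lost and at least $h+1$ nonempty parts remain. Merging two parts, if necessary, proves (\ref{A4}).

By (\ref{A3}), (\ref{A4}) and the induction hypothesis,
\[
|B|\geq b_1(B)-1+\sum_{h\geq1}\left[b_{h+1}(B)-(h+1)\right],
\]
which is (\ref{A2}).

\begin{thebibliography}{99}
\bibitem{BGK54} P. L. Bhatnagar, E. P. Gross, and M. Krook, Phys. Rev. \textbf{94}, 511 (1954).
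\bibitem{GK56} E. P. Gross and M. Krook, Phys. Rev. \textbf{102}, 593 (1956).
\bibitem{GSB89} V. Garz\'o, A. Santos, and J. J. Brey, Phys. Fluids A \textbf{1}, 380 (1989).
\bibitem{AAP02} P. Andries, K. Aoki, and B. Perthame, J. Stat. Phys. \textbf{106}, 993 (2002).
\bibitem{KPP17} C. Klingenberg, M. Pirner, and G. Puppo, Kinet. Relat. Models \textbf{10}, 445 (2017).
\bibitem{HHM17} J. R. Haack, C. D. Hauck, and M. S. Murillo, J. Stat. Phys. \textbf{168}, 826 (2017).
\bibitem{BPS12} S. Brull, V. Pavan, and J. Schneider, Eur. J. Mech. B/Fluids \textbf{33}, 74 (2012).
\bibitem{BGT24} S. Brull, K. Guillon, and P. Thieullen, Kinet. Relat. Models (2024), doi:10.3934/krm.2024006.
\bibitem{PTMM26} M. Pfeiffer, F. Tuttas, J. Mathiaud, and L. Mieussens, ``A multispecies ESBGK model for gas mixtures with variable hard sphere transport: Theory and verification,'' arXiv:2607.09934 (2026).
\bibitem{McCormack73} F. J. McCormack, Phys. Fluids \textbf{16}, 2095 (1973).
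\bibitem{Kosuge09} S. Kosuge, Eur. J. Mech. B/Fluids \textbf{28}, 170 (2009).
\bibitem{BP93} F. Bouchut and B. Perthame, J. Stat. Phys. \textbf{71}, 191 (1993).
\bibitem{Struchtrup97} H. Struchtrup, Contin. Mech. Thermodyn. \textbf{9}, 23 (1997).
\bibitem{MS04} L. Mieussens and H. Struchtrup, Phys. Fluids \textbf{16}, 2797 (2004).
\bibitem{HHKPW21} J. Haack, C. Hauck, C. Klingenberg, M. Pirner, and S. Warnecke, ``A consistent BGK model with velocity-dependent collision frequency for gas mixtures,'' J. Stat. Phys. \textbf{184}, 31 (2021); arXiv:2101.09047.
\bibitem{Benilov24} E. S. Benilov, ``Multispecies Bhatnagar--Gross--Krook models and the Onsager reciprocal relations,'' arXiv:2406.10909 (2024).
\bibitem{JPT25} A. J\"ungel, A. Pollino, and S. Taguchi, ``Cross-diffusion limits in multispecies kinetic models,'' arXiv:2509.14046 (2025).
\bibitem{FK72} J. H. Ferziger and H. G. Kaper, \emph{Mathematical Theory of Transport Processes in Gases} (North-Holland, 1972).
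\bibitem{dGM62} S. R. de Groot and P. Mazur, \emph{Non-Equilibrium Thermodynamics} (North-Holland, 1962).
\bibitem{DS84} P. G. Doyle and J. L. Snell, \emph{Random Walks and Electric Networks} (Mathematical Association of America, 1984).
\bibitem{Milnor65} J. W. Milnor, \emph{Topology from the Differentiable Viewpoint} (University Press of Virginia, 1965).
\bibitem{EF65} J. Edmonds and D. R. Fulkerson, J. Res. Natl. Bur. Stand. B \textbf{69}, 147 (1965).
\bibitem{Kelmans81} A. K. Kelmans, Acta Math. Acad. Sci. Hungar. \textbf{37}, 77 (1981).
\end{thebibliography}

\end{document}
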